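\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rtl}{\mathsf{Q}}
\newcommand{\al}{\alpha}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\etens}{\boxtimes}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Img}{Im}

\title[Real modules over non-symmetric quiver Hecke algebras]
{Real simple modules over non-symmetric quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
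\keywords{Quiver Hecke algebra, real module, affinization, valued quiver}
\subjclass[2020]{17B37, 16G20, 13F60}

\begin{document}

\begin{abstract}
Let $M$ be a simple module over a quiver Hecke algebra of any symmetrizable
type, with any parameters. Suppose that $M$ is semicuspidal, or that $M$ has a
word in which equal letters are consecutive. We determine when $M\circ M$ is
simple, and show that in this case $M$ admits an affinization, so that
$M\circ N$ has a simple head and a simple socle for every simple module $N$.
\end{abstract}

\maketitle

\section*{Introduction}

A simple module $M$ over a quiver Hecke algebra is called \emph{real} if
$M\circ M$ is simple. Following a conjecture of Leclerc \cite{Le}, Kang,
Kashiwara, Kim and Oh proved that the convolution of a real module with any
simple module has a simple head and a simple socle \cite{KKKO}. They assume
that the algebra is symmetric, that is, its defining polynomials $Q_{ij}(u,v)$
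depend only on $u-v$. The translation $x_k\mapsto x_k+z$ then deforms every
module, and this deformation produces the $R$-matrix used in the proof.

There is no such translation in general. Kashiwara and Park \cite{KP} isolated
the kind of deformation that is needed, called it an \emph{affinization}, and
extended the theorem to real modules which have one. The existence of an
affinization has since been a standing hypothesis in the non-symmetric theory
(see \cite{KKOP,Mu1}). One expects it to be redundant.

\begin{conjecture}
Every real simple module over a quiver Hecke algebra admits an affinization.
\end{conjecture}

We do not prove this conjecture in full. We prove it for two families of simple
modules, each of which contains both real and non-real members, and we classify
the real members. The Cartan matrix, the polynomials $Q_{ij}$ and the
characteristic are arbitrary.

The first family consists of the semicuspidal modules. Such a module, of weight
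$\beta$, is real if and only if $(\beta,\beta)>0$, and then it has an
affinization (Theorem~\ref{th:semi}). It follows that the cuspidal factors of an
\emph{arbitrary} real module have affinizations, and that their weights are
multiples of real roots (Corollary~\ref{cor:factors}).

The second family consists of the simple modules $L(\beta)$ containing the word
$(1^{b_1},\ldots,n^{b_n})$, where $\beta=\sum b_i\al_i$ and the simple roots are
numbered in any order. The module $L(\beta)$ is real if and only if $\beta$ is
the dimension vector of a rigid representation of the corresponding acyclic
valued quiver, and then it has an affinization (Theorem~\ref{th:cox}).

The main point is to show that certain squares are reducible when no $R$-matrix
is available. In its place we use the fact that self-extensions of a simple
module are governed by a positively graded commutative ring. The same ring
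supplies the affinizations.

Several special cases were known. Deformations of cuspidal modules attached to
real roots appear in \cite{BKM,Mc,Mu1}, and our treatment of real roots is a
variation on that theme. For imaginary roots in affine types there are the
imaginary Schur--Weyl dualities of \cite{KM,Mc,Mu2}. They suggested our argument
for isotropic weights, in which a Hecke algebra is recognized in the spirit of
\cite{KW}. For symmetric algebras in characteristic zero, the classification in
Theorem~\ref{th:cox} corresponds to the statement that the real modules in a
monoidal categorification of an acyclic cluster algebra are the cluster
monomials. One direction of that statement is due to Nakajima and Kimura--Qin
\cite{Na,KQ}, and the other to Sakamoto \cite{Sa}. Their proofs use perverse
sheaves or $R$-matrices.

\section{Quiver Hecke algebras}

This section fixes notation and collects known results. The base field $\cor$ is
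algebraically closed, of any characteristic. Modules over quiver Hecke algebras
are graded and finite-dimensional unless we say otherwise. The symbols $\Hom$
and $\End$ include maps of all degrees, and we omit grading shifts when they do
not matter.

\subsection{Convolutions}
Let $(c_{ij})$ be a symmetrizable generalized Cartan matrix indexed by
$I=\{1,\ldots,n\}$. Let $\rtl=\bigoplus\Z\al_i$ be the root lattice, with the
symmetric form $(\al_i,\al_j)=d_ic_{ij}$, where $d_i\in\Z_{>0}$. Put
$\rtl^+=\sum\Z_{\ge0}\al_i$, and write $\hgt$ for the height.

Set $Q_{ii}=0$. For $i\ne j$ choose $Q_{ij}(u,v)=Q_{ji}(v,u)\in\cor[u,v]$,
homogeneous of degree $-2(\al_i,\al_j)$ for $\deg u=2d_i$ and $\deg v=2d_j$,
in which $u^{-c_{ij}}$ has a non-zero coefficient. For $\beta\in\rtl^+$, let
$R(\beta)$ be the quiver Hecke algebra \cite{KL,Ro}, with generators $e(\nu)$,
$x_k$, $\tau_k$ and relations as in \cite[Definition 1.1]{KKKO}. Here $\nu$ runs
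over the words in $I$ of weight $\beta$, and
\[
\deg x_ke(\nu)=2d_{\nu_k},\qquad
\deg\tau_ke(\nu)=-(\al_{\nu_k},\al_{\nu_{k+1}}).
\]
The intertwiners $\varphi_k\in R(\beta)$ satisfy (\cite[Lemma 1.2]{KKKO})
\begin{equation}\label{eq:int}
\begin{gathered}
\varphi_ke(\nu)=e(s_k\nu)\varphi_k,\qquad \varphi_kx_l=x_{s_k(l)}\varphi_k,\\
\varphi_k^2e(\nu)=\bigl(Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})
+\delta_{\nu_k,\nu_{k+1}}\bigr)e(\nu).
\end{gathered}
\end{equation}

We write $q$ for the shift which raises degrees by one, $\etens$ for the outer
tensor product, and $\Res_{\gamma_1,\ldots,\gamma_s}$ for the restriction to
$R(\gamma_1)\otimes\cdots\otimes R(\gamma_s)$. The convolution $\circ$ is left
adjoint to restriction, and both are exact. The module
$\Res_{\gamma_1,\ldots,\gamma_s}(M\circ N)$ has the \emph{Mackey filtration},
whose layers are indexed by the decompositions
$\gamma_j=\gamma_j'+\gamma_j''$. A layer is obtained from
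$\Res_{\gamma'_1,\ldots,\gamma'_s}M$ and $\Res_{\gamma''_1,\ldots,\gamma''_s}N$
by convolving the $j$-th factors for each $j$, and raising degrees by
\begin{equation}\label{eq:shift}
-\sum_{j>l}(\gamma'_j,\gamma''_l).
\end{equation}

We use the following facts from \cite{KL,LV}. Every simple module has a
self-dual shift, and $(M\circ N)^*\simeq N^*\circ M^*$. The \emph{character}
$[M]\colon\nu\mapsto\dim_qe(\nu)M$ is a linear form on the positive half
$U_q^+$ of the quantum group. The characters of the self-dual simple modules
form a basis of the graded dual of $U_q^+$, and convolution corresponds to the
quantum shuffle product. In particular, $M\circ N$ and $N\circ M$ have the same
composition factors up to shifts.

Let $L(i^a)$ be the simple module over the nil-Hecke algebra $R(a\al_i)$. If $L$
is a simple $R(\beta)$-module and $a$ is maximal with
$\Res_{\beta-a\al_i,a\al_i}L\ne0$, then
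\begin{equation}\label{eq:max}
\Res_{\beta-a\al_i,a\al_i}L\simeq L'\etens L(i^a)
\end{equation}
with $L'$ simple, and $L$ occurs exactly once in $L'\circ L(i^a)$. Iterating
gives an \emph{extremal word} $(i_1^{a_1},\ldots,i_r^{a_r})$ of $L$. Let $e$ be
the tensor product of homogeneous primitive idempotents of the algebras
$R(a_k\al_{i_k})$. Then $\dim eL=1$. By the Mackey filtration, the analogous
idempotent $e_m$ for the word $(i_1^{ma_1},\ldots,i_r^{ma_r})$ satisfies
\begin{equation}\label{eq:one}
\dim e_m(L^{\circ m})=1.
\end{equation}

\subsection{Affinizations}
For $i\in I$, consider the central element
$p_i=\sum_\nu\bigl(\prod_{\nu_k=i}x_k\bigr)e(\nu)$ of $R(\beta)$.

\begin{definition}[cf.\ \cite{KP}]
Let $z$ be a variable of positive degree. An \emph{affinization} of a simple
$R(\beta)$-module $M$ is a graded $R(\beta)\otimes\cor[z]$-module $\widehat M$,
free of finite rank over $\cor[z]$, such that $\widehat M/z\widehat M\simeq M$
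and every $p_i$ acts injectively on $\widehat M$.
\end{definition}

\begin{prop}[{\cite[\S2]{KP}, \cite[\S3]{KKOP}}]\label{prop:KP}
Let $M$ be a real simple module with an affinization, and let $N$ be simple.
\begin{enumerate}[{\rm(i)}]
\item Each of $M\circ N$ and $N\circ M$ has a simple head and a simple socle.
If the head and the socle of $M\circ N$ are isomorphic, then $M\circ N$ is
simple.
\item If $[M]$ and $[N]$ commute up to a power of $q$, then $M\circ N$ is
simple.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:prod}
Let $M_1,\ldots,M_r$ be real simple modules having affinizations with
$\deg z=2$. If their characters commute pairwise up to powers of $q$, then
$M_1\circ\cdots\circ M_r$ is a real simple module having an affinization with
$\deg z=2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:KP}\,(ii) and induction on the number of factors, every
product of the $M_j$, with repetitions allowed, is simple. Now take
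$\widehat M_1\circ\cdots\circ\widehat M_r$ and identify the $r$ variables. The
element $p_i$ acts on the result by the product of its actions on the factors,
hence injectively.
\end{proof}

\subsection{Cuspidal decompositions}
An additive map $\theta\colon\rtl\to\mathbb R$ is called \emph{generic} if it is
injective. Fix such a map, and put $\mu(\beta)=\theta(\beta)/\hgt(\beta)$ for
$\beta\in\rtl^+\setminus\{0\}$. Two weights have the same \emph{slope} $\mu$ if
and only if they are proportional. For an $R(\beta)$-module $M$ put
\[
W(M)=\{\gamma\mid\Res_{\gamma,\beta-\gamma}M\ne0\}.
\]
Then $W(M\circ N)=W(M)+W(N)$. We call $M$ \emph{semicuspidal} if
$\mu(\gamma)\le\mu(\beta)$ for all $\gamma\in W(M)\setminus\{0,\beta\}$, and
\emph{cuspidal} if all these inequalities are strict.

By \cite[\S2]{TW}, which extends \cite{KR}, taking the head of
$L_1\circ\cdots\circ L_r$ gives a bijection from the sequences of self-dual
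semicuspidal simple modules with strictly decreasing slopes to the self-dual
simple modules. If $L$ is this head and $\beta_j$ is the weight of $L_j$, then
\begin{equation}\label{eq:cusp}
\Res_{\beta_1,\ldots,\beta_r}L\simeq L_1\etens\cdots\etens L_r
\end{equation}
as graded modules. We call the $L_j$ the \emph{cuspidal factors} of $L$, and
$(\beta_1,\ldots,\beta_r)$ the \emph{type} of $L$. The \emph{polygon} of $L$ is
the upper boundary of the convex hull of the points
$(\hgt\gamma,\theta(\gamma))$, $\gamma\in W(L)$. Its successive edges are the
vectors $(\hgt\beta_j,\theta(\beta_j))$, so it determines the type.

\begin{lemma}\label{lem:cusp}\hfill
\begin{enumerate}[{\rm(i)}]
\item The cuspidal factors of a real simple module are real.
\item Let $(\beta,\beta)>0$. The number of self-dual semicuspidal simple
$R(\beta)$-modules is one if $\beta$ is a multiple of a real root, and zero
otherwise.
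\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L$ be real, of type $(\beta_j)$. The polygon of $L\circ L$ is twice that
of $L$. Hence $\Res_{2\beta_1,\ldots,2\beta_r}(L\circ L)$ is simple by
\eqref{eq:cusp}. One of its Mackey layers is
$(L_1\circ L_1)\etens\cdots\etens(L_r\circ L_r)$.

(ii) This count is taken from \cite{TW}. The generating series of simple modules
is $\prod_{\al>0}(1-e^\al)^{-\operatorname{mult}\al}$. It is also the product,
over all rays, of the generating series of semicuspidal simple modules. Taking
logarithms shows that the two products agree ray by ray. A ray of positive norm
contains at most one root, and this root is real.
\end{proof}

\section{Valued quivers}

Here we recall the facts on representations of quivers which are needed in
\S\,\ref{sec:cox}. Define a bilinear form on $\rtl$ by
\[
\lan\al_j,\al_i\ran=
\begin{cases}(\al_i,\al_j)&\text{if $j>i$,}\\ d_i&\text{if $j=i$,}\\
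0&\text{if $j<i$.}\end{cases}
\]
Then $(\beta,\beta)=2\lan\beta,\beta\ran$. For $\beta=\sum b_i\al_i\in\rtl^+$, we
put $\nu_\beta=(1^{b_1},\ldots,n^{b_n})$.

\subsection{General representations}
Let $\Omega$ be the quiver with vertices $(i,s)$, where $i\in I$ and
$s\in\Z/d_i\Z$, and with $-(\al_i,\al_j)/\operatorname{lcm}(d_i,d_j)$ arrows
$(j,s')\to(i,s)$ whenever $j>i$ and $s\equiv s'\bmod\gcd(d_i,d_j)$. It has an
automorphism $\sigma$ with $\sigma(i,s)=(i,s+1)$. We identify $\al_i$ with the
sum of the vertices $(i,s)$. Then $\rtl^+$ is the set of $\sigma$-invariant
dimension vectors, and the Euler form $\lan\ ,\ \ran$ of $\Omega$ extends the
form above. We extend $\theta$ and $\hgt$ to $\sigma$-invariant linear functions
on all dimension vectors.

Representations of $\Omega$ are taken over $\overline{\mathbb F}_p$, for a fixed
prime $p$ unrelated to $\cor$. A representation is \emph{semistable} if no
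non-zero subrepresentation has larger slope.

\begin{definition}
We say that $\beta\in\rtl^+$ is \emph{rigid} if $\Omega$ has a representation
$X$ of dimension vector $\beta$ with $\Ext^1(X,X)=0$.
\end{definition}

Such an $X$ has an open orbit in the space of representations. We need four
standard results.
\begin{enumerate}[(Q1)]
\item A general representation of dimension vector $\beta$ is a direct sum
$\bigoplus Z_k$, where $Z_k$ is general of dimension vector $\gamma_k$,
$\dim\End Z_k=1$, and $\Ext^1(Z_k,Z_l)=0$ for $k\ne l$. The multiset
$\{\gamma_k\}$ depends only on $\beta$ (\cite{Kac}).
\item For these summands, $\lan Z_k,U\ran<\lan U,Z_k\ran$ whenever
$0\ne U\subsetneq Z_k$ (\cite[Theorem 6.1]{Sc}; see \cite{CB} for independence
of the characteristic).
\item If $Z$ and $Z'$ are indecomposable and $\Ext^1(Z',Z)=0$, then every
non-zero map $Z\to Z'$ is injective or surjective (\cite[Lemma 4.1]{HR}).
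\item Suppose that $\mu(\beta_1)>\cdots>\mu(\beta_r)$ and that each $\beta_j$ is
the dimension vector of a semistable representation. Then the representations of
Harder--Narasimhan type $(\beta_1,\ldots,\beta_r)$ form a non-empty locally
closed set of codimension $-\sum_{j<l}\lan\beta_j,\beta_l\ran$
(\cite[\S3]{Re}).
\end{enumerate}

For $\beta\in\rtl^+$, the multiset in (Q1) is $\sigma$-invariant. Hence we can
group the summands so that a general representation becomes
\begin{equation}\label{eq:Y}
Y_1\oplus\cdots\oplus Y_m,
\end{equation}
where the dimension vectors of the indecomposable summands of each $Y_j$ run
once through a $\sigma$-orbit. Thus $\underline\dim\,Y_j\in\rtl^+$.

\begin{lemma}\label{lem:Y}
Each $Y_j$ is semistable for some generic $\theta$, depending on $j$. If $\beta$
is not rigid, then $\lan Y_j,Y_j\ran\le0$ for some $j$.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be different indecomposable summands of $Y=Y_j$. They have the
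same total dimension but different dimension vectors. By (Q1) and (Q3), both
$\Hom$ and $\Ext^1$ vanish between them, in either order. So for $U\subset Z$ we
have $\Hom(Z',U)=0$ and $\Ext^1(U,Z')=0$, whence
$\lan Z',U\ran\le0\le\lan U,Z'\ran$.

Consider the $\sigma$-invariant function
$\theta_0=\lan Y,\cdot\,\ran-\lan\,\cdot,Y\ran$. It vanishes on $Z$. By (Q2) and
the last inequalities, it is negative on every $U$ with $0\ne U\subsetneq Z$.
Therefore all the summands $Z$ are semistable for a generic $\theta$ near
$\theta_0$. They have the same slope, so $Y$ is semistable.

If $\beta$ is not rigid, some $Z_k$ has self-extensions, and then
$\lan Z_k,Z_k\ran\le0$. For the $Y_j$ containing it, $\lan Y_j,Y_j\ran$ is a
positive multiple of $\lan Z_k,Z_k\ran$.
\end{proof}

\subsection{Hall algebras}\label{sec:Hall}
Let $t$ be a power of $p$, and put $v=\sqrt t$. The $t$-th power Frobenius map,
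twisted by $\sigma$, defines an $\mathbb F_t$-form $\Lambda_t$ of the path
algebra of $\Omega$ (see \cite{DD}). It is a hereditary algebra with simple
modules $S_i$ $(i\in I)$ and Euler form $\lan\ ,\ \ran$. A semistable
$\Lambda_t$-module remains semistable over $\overline{\mathbb F}_p$, by
uniqueness of the Harder--Narasimhan filtration. Only finitely many weights occur
in each argument below, and we always take $t$ large with respect to them. In
particular, a rigid representation with dimension vector in $\rtl^+$ descends to
$\Lambda_t$, since its orbit is open in an affine space.

Let $U_v^+$ be the algebra defined by the quantum Serre relations at $q=v$, and
let $E_\nu$ be the monomial attached to a word $\nu$. For large $t$, the
characters of the simple modules specialize to a basis of the dual of $U_v^+$ in
the weights considered. Let $\mathcal H$ be the twisted Hall algebra of
$\Lambda_t$, with basis $\{u_X\}$, where the left factor of a product
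corresponds to the submodule. By \cite{Ri,Gr}, $E_i\mapsto u_{S_i}$ defines a
homomorphism $\rho\colon U_v^+\to\mathcal H$. Its kernel lies in the radical of
Lusztig's form at $q=v$, so for large $t$ it is injective in the weights
considered.

For a $\Lambda_t$-module $X$, let $\chi_X(E)$ be the coefficient of $u_X$ in
$\rho(E)$. Up to a power of $v$, the number $\chi_X(E_\nu)$ counts the
composition series of $X$ with factors $S_{\nu_1},S_{\nu_2},\ldots$, read from
the bottom. By Green's formula \cite{Gr} (see also \cite{BR}), the shuffle
product $\chi_X\chi_{X'}$ is a linear combination of forms $\chi_Z$, where $Z$
is an extension of one of $X$, $X'$ by the other. In particular,
\begin{equation}\label{eq:green}
\Ext^1(X,X')=\Ext^1(X',X)=0\ \Longrightarrow\
\chi_X\chi_{X'},\ \chi_{X'}\chi_X\in\mathbb R\,\chi_{X\oplus X'}.
\end{equation}

\begin{lemma}\label{lem:Hall}
Let $\theta$ be generic and $\beta\in\rtl^+\setminus\{0\}$.
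\begin{enumerate}[{\rm(i)}]
\item If $X$ is a semistable $\Lambda_t$-module of dimension vector $\beta$, then
$\chi_X$ is a linear combination of specialized characters of semicuspidal simple
modules.
\item If there is a semicuspidal module $M$ with $e(\nu_\beta)M\ne0$, then
$\Omega$ has a semistable representation of dimension vector $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\chi_X=\sum c_L[L]$, and suppose that some $L$ with $c_L\ne0$ is not
semicuspidal. Choose one whose polygon is maximal, and let
$(\beta_1,\ldots,\beta_r)$ be its type. Restrict $\chi_X$ to concatenations of
words of weights $\beta_1,\ldots,\beta_r$. The result is zero, because
$\mu(\beta_1)>\mu(\beta)$. A simple module contributes to this restriction only
if its polygon lies on or above that of $L$, hence only if it has the same type.
By \eqref{eq:cusp} the contributions of these modules are linearly independent.
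This is a contradiction.

(ii) We use Reineke's recursion \cite{Re}. Let $1_\gamma\in\mathcal H$ be the sum
of all $u_X$ of dimension vector $\gamma$, and $1^{ss}_\gamma$ the sum of the
semistable ones. Then $1_\gamma$ is a non-zero multiple of
$\rho(E_{\nu_\gamma})$. By the Harder--Narasimhan filtration,
$1_\gamma-1^{ss}_\gamma$ is a linear combination of products
$1^{ss}_{\gamma_1}\cdots1^{ss}_{\gamma_r}$ with $r\ge2$ and
$\mu(\gamma_1)>\mu(\gamma)$. By induction, every $1^{ss}_\gamma$ lies in the
image of $\rho$.

Suppose that $1^{ss}_\beta=0$. As $\rho$ is injective, $E_{\nu_\beta}$ is then a
linear combination of monomials having a prefix of slope greater than
$\mu(\beta)$. The character of $M$ vanishes on these monomials, whereas its value
on $E_{\nu_\beta}$ is positive. Hence $1^{ss}_\beta\ne0$.
\end{proof}

\section{Real modules and their affinizations}

We now prove the results announced in the introduction.

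\subsection{Self-extensions}
Let $L$ be a simple $R(\beta)$-module. We call a module \emph{$L$-isotypic} if
all its composition factors are shifts of $L$. Equivalently, it is killed by the
ideal $J$ generated by the homogeneous primitive idempotents which kill $L$.
Choose an extremal word $(i_1^{a_1},\ldots,i_r^{a_r})$ of $L$, with its
idempotent $e$, and put
\[
V_L=(R(\beta)/J)e,\qquad O_L=e(R(\beta)/J)e .
\]
The algebra $R(\beta)/J$ has finite-dimensional graded pieces, is bounded below,
and has only one simple module. Since $\dim eL=1$, the algebra $O_L$ is graded
local, $V_L$ is free of rank $\dim L$ over $O_L$, and $N\mapsto eN$ is an
equivalence from $L$-isotypic modules to $O_L$-modules.

Let $A$ be the tensor product of the centers of the nil-Hecke algebras
$R(a_k\al_{i_k})$. It consists of polynomials in the $x_l$. We write $A_+$ for
its part of positive degree.

\begin{lemma}\label{lem:O}
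The natural map $A\to O_L$ is surjective. Hence $O_L$ is commutative, finitely
generated and non-negatively graded, and its degree zero part is $\cor$.
\end{lemma}

\begin{proof}
Let $N$ be $L$-isotypic, and let $u\in eN$ be a non-zero homogeneous vector with
$A_+u=0$. We claim that $R(\beta)u$ is simple, and argue by induction on $r$.
Take $i=i_r$ and $a=a_r$ in \eqref{eq:max}. The restriction of $N$ is
$L'$-isotypic over $R(\beta-a\al_i)$, so $u$ generates a copy of $L'$ over this
algebra. It generates a copy of $L(i^a)$ over $R(a\al_i)$. Hence $R(\beta)u$ is a
quotient of $L'\circ L(i^a)$, in which $L$ occurs once. This proves the claim.

The graded dual of the right regular module $O_L$ has a one-dimensional socle,
and is a union of finite-dimensional submodules. By the claim, its subspace
killed by $A_+$ is one-dimensional. This means that $O_L/O_LA_+=\cor$, and the
graded Nakayama lemma finishes the proof.
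\end{proof}

Isotypic modules for $L_1\etens\cdots\etens L_s$ correspond in the same way to
modules over $O_{L_1}\otimes\cdots\otimes O_{L_s}$. The top degree part of a
module over this algebra is a semisimple submodule. Therefore:
\begin{equation}\label{eq:top}
\parbox{0.8\textwidth}{in an $(L_1\etens\cdots\etens L_s)$-isotypic module, the
composition factors $q^d(L_1\etens\cdots\etens L_s)$ with the largest $d$ form a
semisimple submodule.}
\end{equation}

\subsection{Semicuspidal case}
We fix a generic $\theta$.

\begin{prop}\label{prop:pos}
A semicuspidal simple module of weight $\beta$ with $(\beta,\beta)>0$ is real,
and has an affinization with $\deg z=2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cusp}\,(ii), $\beta$ is a multiple of a real root $\al$. Let
$K$ be the semicuspidal simple module of weight $\al$. It is cuspidal, since
$\al$ is indivisible. All composition factors of $K^{\circ m}$ are semicuspidal,
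hence isomorphic to each other. By \eqref{eq:one}, $K^{\circ m}$ is simple. So
the given module is a power of $K$, and by Lemma~\ref{lem:prod} it suffices to
construct an affinization of $K$.

Since $K$ is cuspidal, the non-zero Mackey layers of
$N=\Res_{\al,\ldots,\al}K^{\circ m}$ are those which permute the $m$ factors.
Thus $N$ is $K^{\etens m}$-isotypic of length $m!$. Its socle is simple, because
$\Hom(K^{\etens m},N)=\End(K^{\circ m})=\cor$. So $O_K^{\otimes m}$ has a module
of dimension $m!$ with simple socle, and
\[
m!\le(\dim O_K)^m\qquad\text{for all $m$.}
\]
Hence $O_K$ is infinite-dimensional. By Lemma~\ref{lem:O}, there is an algebra
homomorphism $\xi\colon O_K\to\cor$ which does not vanish on $A_+$. Define a
graded homomorphism $O_K\to\cor[z]$ by $f\mapsto\xi(f)z^{\deg(f)/2}$, and put
\[
\widehat K=V_K\otimes_{O_K}\cor[z],\qquad K_\xi=\widehat K/(z-1)\widehat K .
\]
Then $\widehat K$ is free of finite rank, and $\widehat K/z\widehat K\simeq K$.
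The central element $p_i$ acts on $\widehat K$ by an element of $\cor[z]$. It
remains to see that $p_i$ is non-zero on the ungraded module $K_\xi$.

By the choice of $\xi$, the $x_k$ are not all nilpotent on $K_\xi$. So some
$e(\nu)K_\xi$ contains a common eigenvector $u$ whose eigenvalues $\lambda_k$ are
not all zero. Put $\gamma=\sum_{\lambda_k=0}\al_{\nu_k}$. If exactly one of
$\lambda_k$, $\lambda_{k+1}$ vanishes, then $\varphi_k^2u\ne0$ by \eqref{eq:int}
and our assumption on $Q_{ij}$. Thus $\varphi_ku$ is an eigenvector with the
positions $k$ and $k+1$ exchanged. In this way we can move all the zero
eigenvalues to the left end, or all to the right end. The modules $K_\xi$ and $K$
have the same words, so both $\gamma$ and $\al-\gamma$ belong to $W(K)$. As $K$
is cuspidal and $\gamma\ne\al$, we get $\gamma=0$. Hence $p_iu\ne0$.
\end{proof}

Next we fix a ray in $\rtl^+$ on which $(\beta,\beta)\le0$. Until the end of the
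proof of Proposition~\ref{prop:neg}, all modules are semicuspidal with weights on
this ray.

Define the \emph{depth} $\ell(M)$ of $M\ne0$ as the largest $s$ such that
$\Res_{\gamma_1,\ldots,\gamma_s}M\ne0$ for some non-zero $\gamma_j$ on the ray.
We call these restrictions with $s=\ell(M)$ the \emph{finest restrictions} of
$M$. Their composition factors have the form $q^d(K_1\etens\cdots\etens K_s)$
with $K_j$ self-dual, simple and cuspidal. We then say that $(K_1,\ldots,K_s)$ is
a \emph{cuspidal word} of $M$, occurring in degree $d$.

If a sum of two weights of slope at most that of the ray lies on the ray, then
both do. So the Mackey layers for a restriction along the ray involve only
weights on the ray, and we obtain:
\begin{equation}\label{eq:shuffle}
\parbox{0.8\textwidth}{$\ell(M\circ N)=\ell(M)+\ell(N)$, and the cuspidal words
of $M\circ N$, with multiplicities, are the shuffles of those of $M$ and $N$. The
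shift \eqref{eq:shift} attached to a shuffle is non-negative.}
\end{equation}

\begin{lemma}\label{lem:pure}
Let $L$ be simple. Then its cuspidal words are rearrangements of one another, they
all occur in one and the same degree, and the finest restrictions of $L$ are
semisimple.
\end{lemma}

\begin{proof}
Suppose that $q^d(K_1\etens\cdots\etens K_s)$ is a submodule of a finest
restriction. Then $L$ is a quotient of $q^d(K_1\circ\cdots\circ K_s)$, which has
depth $s$. By \eqref{eq:shuffle}, every cuspidal word of $L$ is a rearrangement
of $(K_1,\ldots,K_s)$, and occurs only in degrees at least $d$.

Two different rearrangements differ in at least two places. By the K\"unneth
formula, there are no extensions between the corresponding outer products. So
each finest restriction is a direct sum of isotypic modules. By \eqref{eq:top},
the first paragraph applies with $d$ the largest degree in any one of these
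summands. Hence all the degrees are equal, and semisimplicity follows from
\eqref{eq:top} again.
\end{proof}

Let $K$ be a cuspidal simple module of weight $\gamma$, and let $L$ be simple of
weight $\beta$ and depth $s$. Let $m$ be the largest integer such that a cuspidal
word of $L$ begins with $m$ copies of $K$, and assume $m\ge1$. We call a simple
$R(m\gamma)\otimes R(\beta-m\gamma)$-module $B\etens C$ \emph{leading} if
$(K,\ldots,K)$ is a cuspidal word of $B$ and $\ell(C)=s-m$. The one-dimensional
$R(0)$-module is given depth $0$.

\begin{lemma}\label{lem:lead}
Exactly one composition factor of $\Res_{m\gamma,\beta-m\gamma}L$, counted with
multiplicity, is leading.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pure}, a finest restriction of $L$ has a submodule
$K^{\etens m}\etens K_{m+1}\etens\cdots\etens K_s$. It generates a submodule $U$
of $\Res_{m\gamma,\beta-m\gamma}L$, which is a quotient of
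$K^{\circ m}\etens(K_{m+1}\circ\cdots\circ K_s)$. The module induced from $U$
maps onto $L$. Hence $L$ occurs in $B\circ C$ for some composition factor
$B\etens C$ of $U$.

We have $\ell(B)\le m$, $\ell(C)\le s-m$ and $\ell(B)+\ell(C)\ge s$. So
$B\etens C$ is leading. By the maximality of $m$, no cuspidal word of $C$ begins
with $K$. Thus a shuffle of cuspidal words of $B$ and $C$ begins with $m$ copies
of $K$ only if it is their concatenation. It follows that the Mackey layer
$B\etens C$ is the only leading factor of
$\Res_{m\gamma,\beta-m\gamma}(B\circ C)$. Since $L$ is a subquotient of
$B\circ C$, the lemma follows.
\end{proof}

Suppose now that $(\gamma,\gamma)=0$, and put $H_m=\End(K^{\circ m})$. An element
$T\in H_2$ gives elements $T_1,\ldots,T_{m-1}\in H_m$, where $T_k$ acts on the
factors $k$ and $k+1$. We need the following fact:
\begin{equation}\label{eq:braid}
\parbox{0.8\textwidth}{there is $T\in H_2$ such that, for every $m$, the $T_k$
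satisfy the braid relations and their products $T_w$ along reduced expressions
$(w\in\mathfrak S_m)$ form a basis of $H_m$.}
\end{equation}
Its proof is postponed to Section~\ref{sec:proof}.

\begin{prop}\label{prop:neg}
A semicuspidal simple module of weight $\beta\ne0$ with $(\beta,\beta)\le0$ is
not real.
\end{prop}

\begin{proof}
Suppose that $L$ is such a module and that $L\circ L$ is simple. Take a cuspidal
word of $L$. Its concatenation with itself arises in $L\circ L$ from the trivial
shuffle, and also from the shuffle exchanging the two copies. The two degrees
differ by $(\beta,\beta)$. By Lemma~\ref{lem:pure} for $L\circ L$, we get
$(\beta,\beta)=0$.

Let $K$, of weight $\gamma$, be the first letter of a cuspidal word of $L$. Take
$m$ and the leading factor $B\etens C$ as in Lemma~\ref{lem:lead}. By
\eqref{eq:shuffle}, the corresponding integer for $L\circ L$ is $2m$. Moreover
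$(B\circ B)\etens(C\circ C)$ is a subquotient of
$\Res_{2m\gamma,2\beta-2m\gamma}(L\circ L)$. Applying Lemma~\ref{lem:lead} to
$L\circ L$, we see that $B\circ B$ has exactly one composition factor of depth
$2m$.

By Lemma~\ref{lem:pure}, $B$ is a quotient of $K^{\circ m}$. Every non-zero
quotient of $K^{\circ2m}$ has depth $2m$. Hence the head of $B\circ B$ is simple
and occurs only once, so that
\[
\End(B\circ B)=\cor .
\]

By duality, $B$ is also a submodule of $K^{\circ m}$. Thus $B\simeq\Img h$ for
some non-zero $h\in H_m$. Let $g\in H_{2m}$ be the convolution of $h$ with
itself, so that $\Img g\simeq B\circ B$. Let $w\in\mathfrak S_{2m}$ exchange the
two blocks of $m$ letters. By \eqref{eq:braid}, $h$ is a polynomial in the $T_k$,
and the braid relations give $T_wg=gT_w$. So $T_w$ preserves $\Img g$, and
$T_wg\in\cor g$. But $g$ is a non-zero combination of the $T_y$ with
$y\in\mathfrak S_m\times\mathfrak S_m$, and $T_wg$ is the same combination of the
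$T_{wy}$. This contradicts \eqref{eq:braid}.
\end{proof}

Propositions~\ref{prop:pos} and \ref{prop:neg} give our first main result.

\begin{theorem}\label{th:semi}
Let $L$ be a simple module of weight $\beta\ne0$ which is semicuspidal for some
generic $\theta$. The following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $L$ is real,
\item $L$ is real and admits an affinization,
\item $(\beta,\beta)>0$.
\end{enumerate}
\end{theorem}

Combining it with Lemma~\ref{lem:cusp}, we obtain a statement about all real
modules.

\begin{corollary}\label{cor:factors}
Let $M$ be any real simple module, and let $\theta$ be generic. Then every
cuspidal factor of $M$ is real and admits an affinization, and its weight is a
multiple of a real root.
\end{corollary}

\subsection{Coxeter case}\label{sec:cox}
Let $\beta=\sum b_i\al_i\in\rtl^+$. By the basis theorem for $R(\beta)$, the
algebra $e(\nu_\beta)R(\beta)e(\nu_\beta)$ is the tensor product of the nil-Hecke
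algebras $R(b_i\al_i)$. Hence there is a unique self-dual simple module
$L(\beta)$ with $e(\nu_\beta)L(\beta)\ne0$. We call it a \emph{Coxeter module}.
As the numbering of $I$ varies, these are all the simple modules having a word in
which equal letters are consecutive.

For an $R(\beta)$-module $M$, the graded multiplicity of $L(\beta)$ in $M$ is
\[
\kappa(M)=\frac{\dim_qe(\nu_\beta)M}{\prod_i[b_i]_{q^{d_i}}!},
\]
where the quantum factorials are the symmetric ones. The word
$\nu_{\beta+\gamma}$ is a shuffle of words of weights $\beta$ and $\gamma$ only
if these are $\nu_\beta$ and $\nu_\gamma$. Summing over these shuffles gives
\begin{equation}\label{eq:kappa}
\kappa(M\circ N)=q^{-\lan\beta,\gamma\ran}\kappa(M)\kappa(N)
\end{equation}
for $M$ of weight $\beta$ and $N$ of weight $\gamma$.

\begin{prop}\label{prop:HN}
For every generic $\theta$, the type of $L(\beta)$ is the Harder--Narasimhan type
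of a general representation of $\Omega$ of dimension vector $\beta$.
\end{prop}

\begin{proof}
Let $L_1,\ldots,L_r$ be the cuspidal factors of $L(\beta)$, of weights
$\beta_1,\ldots,\beta_r$. The module $L(\beta)$ is a quotient of
$L_1\circ\cdots\circ L_r$ without any shift. So $\kappa(L_1\circ\cdots\circ L_r)$
has a non-zero constant term. By \eqref{eq:kappa}, this forces $L_j=L(\beta_j)$
for all $j$, and
\[
\sum_{j<l}\lan\beta_j,\beta_l\ran=0 .
\]
By Lemma~\ref{lem:Hall}\,(ii), each $\beta_j$ is the dimension vector of a
semistable representation. By (Q4), the representations of type
$(\beta_1,\ldots,\beta_r)$ form a dense open set.
\end{proof}

\begin{theorem}\label{th:cox}
For $\beta\in\rtl^+\setminus\{0\}$, the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $L(\beta)$ is real,
\item $L(\beta)$ is real and admits an affinization,
\item $\beta$ is rigid.
\end{enumerate}
When they hold, $L(\beta)\simeq L(\beta_1)\circ\cdots\circ L(\beta_m)$, where the
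$\beta_j$ are the dimension vectors of the summands in \eqref{eq:Y}.
\end{theorem}

\begin{proof}
It is clear that (b) implies (a).

Assume that $\beta$ is not rigid. By Lemma~\ref{lem:Y}, there are a summand $Y_j$
in \eqref{eq:Y} and a generic $\theta$ such that $(\beta_j,\beta_j)\le0$ and
$Y_j$ is semistable. The Harder--Narasimhan filtration of a general
representation then has a factor of slope $\mu(\beta_j)$. By
Proposition~\ref{prop:HN}, $L(\beta)$ has a cuspidal factor of this slope. Its
weight is proportional to $\beta_j$, so it is not a multiple of a real root. By
Corollary~\ref{cor:factors}, $L(\beta)$ is not real. Thus (a) implies (c).

Assume (c). Then $\Ext^1(Y_j,Y_l)=0$ for all $j$ and $l$. In particular
$(\beta_j,\beta_j)=2\dim\End Y_j>0$. Fix $j$, and choose a generic $\theta$ for
which $Y_j$ is semistable. By Proposition~\ref{prop:HN}, $L(\beta_j)$ is
semicuspidal. By Proposition~\ref{prop:pos}, it is real and has an affinization
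with $\deg z=2$.

For large $t$, let $X_j$ be a $\Lambda_t$-form of $Y_j$. By
Lemma~\ref{lem:cusp}\,(ii), $L(\beta_j)$ is the only semicuspidal simple module of
its weight. So, by Lemma~\ref{lem:Hall}\,(i), its character at $q=v$ is a non-zero
multiple of $\chi_{X_j}$. This conclusion no longer refers to $\theta$.

By \eqref{eq:green}, the products $[L(\beta_j)][L(\beta_l)]$ and
$[L(\beta_l)][L(\beta_j)]$ are proportional at infinitely many values of $q$.
Hence they are proportional over $\mathbb Q(q)$, and by \eqref{eq:kappa} the ratio
is a power of $q$. Lemma~\ref{lem:prod} now shows that
$L(\beta_1)\circ\cdots\circ L(\beta_m)$ is a real simple module with an
affinization. By \eqref{eq:kappa} it contains the word $\nu_\beta$, so it is
$L(\beta)$. This proves (b) and the last assertion.
\end{proof}

In particular, the reality of $L(\beta)$ depends neither on the polynomials
$Q_{ij}$ nor on the characteristic. By Proposition~\ref{prop:KP}, the two
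theorems also remove the symmetry assumption from the theorem of \cite{KKKO} for
our two families.

\begin{corollary}
Let $M$ be a semicuspidal simple module or a Coxeter module, and assume that
$M\circ M$ is simple. Then, for every simple module $N$, each of $M\circ N$ and
$N\circ M$ has a simple head and a simple socle. If the head and the socle of
$M\circ N$ are isomorphic, then $M\circ N$ is simple.
\end{corollary}

\section{Proof of \eqref{eq:braid}}\label{sec:proof}

Let $K$ be a cuspidal simple module of weight $\gamma$ with $(\gamma,\gamma)=0$.
The module $\Res_{\gamma,\ldots,\gamma}K^{\circ m}$ has $m!$ Mackey layers
$K^{\etens m}$, all in degree zero. It is semisimple by \eqref{eq:top}. By
adjunction we obtain $\dim H_m=m!$, and
\begin{equation}\label{eq:exact}
\text{$\Hom(K^{\circ m},\,\cdot\,)$ is exact on subquotients of $K^{\circ m}$.}
\end{equation}

For $w\in\mathfrak S_m$, let $\tau_{[w]}$ be a product of the $\tau_k$ along a
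reduced expression of the corresponding permutation of $m$ blocks of length
$\hgt\gamma$. Then
\[
\Res_{\gamma,\ldots,\gamma}K^{\circ m}
=\bigoplus_{w\in\mathfrak S_m}\tau_{[w]}K^{\otimes m}
\]
as a vector space. Since the Mackey filtration splits for $m=2$, there is
$T\in H_2$ with
\[
T(u\otimes u')\in\tau_{[s_1]}(u'\otimes u)+K\otimes K\qquad(u,u'\in K).
\]
A product of the $T_k$ along a reduced expression of $w$ therefore sends
$u_1\otimes\cdots\otimes u_m$ to $\tau_{[w^{-1}]}$ applied to the permuted tensor,
plus terms attached to shorter permutations. The leading term does not depend on
the reduced expression. So, for any choice of reduced expressions, these $m!$
products form a basis of $H_m$. All this remains true if a scalar is added to
$T$.

Clearly $T_kT_l=T_lT_k$ for $|k-l|>1$. It remains to choose the scalar so that
$T_1T_2T_1=T_2T_1T_2$ in $H_3$. Since $\dim H_2=2$, we may first arrange that
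$T^2=aT$ with $a\in\cor$. Comparing leading terms, we can write
\begin{equation}\label{eq:D}
D:=T_1T_2T_1-T_2T_1T_2=bT_1T_2+b'T_2T_1+cT_1+c'T_2+f
\end{equation}
with $b,b',c,c',f\in\cor$. The definition of $D$ gives
\begin{equation}\label{eq:DD}
T_1D+DT_2=aD,\qquad T_1DT_2=0 .
\end{equation}
Substituting the right-hand side of \eqref{eq:D} in the first identity, and using
$T_2T_1T_2=T_1T_2T_1-D$, we get
\begin{equation}\label{eq:expand}
\begin{split}
(a+b')D={}&2b'T_1T_2T_1+(2ab+c+c')T_1T_2\\
&+(ac+f)T_1+(ac'+f)T_2 .
\end{split}
\end{equation}
The coefficient of $T_2T_1$ gives $(a+b')b'=0$.

We claim that $b'=0$. Otherwise $a\ne0$, so $B=\Img T$ is a direct summand of
$K\circ K$. Then
\[
T_1H_3T_2\simeq\Hom(K\circ B,B\circ K),\qquad
T_2H_3T_2\simeq\Hom(K\circ B,K\circ B).
\]
The modules $B\circ K$ and $K\circ B$ are direct summands of $K^{\circ3}$ with the
same composition factors. By \eqref{eq:exact}, the two spaces above have the same
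dimension. The second contains the independent elements $T_2$ and $T_2T_1T_2$. The
first is spanned by $T_1T_2$ and $(T_1T_2)^2$. But \eqref{eq:D} and the second
identity in \eqref{eq:DD} give $b'(T_1T_2)^2\in\cor\,T_1T_2$. So the first space
is one-dimensional, a contradiction. Hence $b'=0$. Exchanging the roles of $T_1$
and $T_2$ gives $b=0$.

Now the coefficients of $T_1T_2$ and of $T_1$ in \eqref{eq:expand} give $c'=-c$
and $f=0$. Thus $D=c(T_1-T_2)$. If we replace $T$ by $T+\lambda$, then $D$ is
replaced by
\[
D+\lambda(T_1^2-T_2^2)+\lambda^2(T_1-T_2)=(c+a\lambda+\lambda^2)(T_1-T_2).
\]
This vanishes for a suitable $\lambda\in\cor$, and \eqref{eq:braid} is proved.

\end{document}
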